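\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\imath}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorema}{Theorem A$'$}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unfoldings of toric pullback foliations via flat base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

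\begin{document}

\begin{abstract}
Let $\F$ be a foliation on a toric surface $X$ and
$\varphi:\PP^n\dashrightarrow X$ a rational map, both suitably generic.
Gargiulo Acea, Molinuevo and Velazquez proved that a first order deformation
of $\varphi^*\F$ comes from an unfolding exactly when it is obtained by
perturbing $\varphi$. We give a short proof, which consists of pulling back
one exact sequence of free modules. It needs no information on the
singularities of $\varphi^*\F$, uses only part of the original hypotheses, and
works for $X$ of any dimension. We also show that their companion theorem, on
deformations tangent to the fibers of $\varphi$, fails as stated, and we prove
a corrected version.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many irreducible components of the space of codimension one foliations on
$\PP^n$ consist of pullbacks, see \cite{CLE,CPV,GMQV,Per}, and first order
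computations are one of the main ways to study them. This article gives a
short proof of one such computation, due to Gargiulo Acea, Molinuevo and
Velazquez \cite{GMV}. We begin by fixing the language.

\medskip

Let $X$ be a complete normal complex variety, $j:X_r\to X$ its smooth locus
and $\D\in Cl(X)$. A \emph{foliation} of degree $\D$ is given by a section
$\omega$ of $j_*(\Omega^1_{X_r}\otimes\OO_{X_r}(\D))$ with
$\omega\wedge d\omega=0$ and $\codim\Sing(\omega)\geq2$. These sections, up to
scalars, form the space $\F^1(X,\D)$. Write $X[\eps]$ for the product of $X$
with the spectrum of $\CC[\eps]/(\eps^2)$. A \emph{first order deformation} of
degree $\D$ is a twisted form $\omega_\eps=\omega+\eps\eta$ which is
integrable when $\eps$ is treated as a constant, that is,
\begin{equation}\label{eq:def}
\omega\wedge d\eta+\eta\wedge d\omega=0 .
\end{equation}
A \emph{first order unfolding} of degree $\D$ is a twisted form
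$\omega+\eps\eta+h\,d\eps$ which is integrable when $\eps$ is treated as a
variable. This adds the equation
\begin{equation}\label{eq:unf}
h\,d\omega=\omega\wedge(\eta-dh).
\end{equation}
We then say that the unfolding \emph{induces} $\omega+\eps\eta$. On a smooth
projective variety with discrete Picard group, such as $\PP^n$, line bundles
do not deform, so all first order deformations and unfoldings are of this
kind.

Now let $X$ be simplicial and toric, with homogeneous coordinate ring
$S=\CC[z_1,\dots,z_m]$, and let $\alpha\in\F^1(X,\D)$. Let
$\varphi:\PP^n\dashrightarrow X$ be given by homogeneous polynomials
$F=(F_1,\dots,F_m)$ in $P=\CC[x_0,\dots,x_n]$, and put $\omega=F^*\alpha$.
Every perturbation of $F$ gives an unfolding of $\omega$. The main theorem of
\cite{GMV} is the converse, for $X$ a surface, $F$ flat and $(F,\alpha)$
\emph{affinely generic}. It is announced there as Theorem B and stated
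precisely as Theorem 4.14.

\medskip

The proof in \cite{GMV} extends the treatment of $X=\PP^2$ in
\cite[Section 5.1]{MMQ}. It decomposes the singular set of $\omega$,
determines its Kupka scheme, passes from the scheme to its ideal, and
identifies that ideal with the ideal of unfoldings. It then computes with
generators of the graded module of unfoldings of \cite{Mol}. We know of no
other proof. The later articles \cite{GMQV,Per} treat a different question,
the stability of pullbacks.

Our proof omits all these steps. Equation \eqref{eq:unf} is linear in $h$ and
$\theta=\eta-dh$, and it forces $\theta$ to be a combination of the $dF_i$. So
it is the base change along $F$ of the same equation for $\alpha$, which is
solved in a few lines. The only tools are unique factorization, Cartan's
formula and the definition of flatness.

Several ingredients are known. The description of trivial unfoldings by vector
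fields goes back to Suwa \cite{Suwa}, the substitution $\theta=\eta-dh$ and a
related linear complex appear in \cite{Mol}, and the observation that $h$ lies
in the Kupka ideal is \cite[Proposition 4.7]{MMQ}. Proposition \ref{exact}
below repackages these facts. Lemma \ref{division} is the easiest case of the
de Rham--Saito division lemma \cite{Saito}, which is applied to pullbacks in
\cite{CPV,GMQV}. Flatness is used in \cite{GMV} to pull back an ideal
quotient. The new step is to combine division and flatness so as to pull back
the whole unfolding equation.

\medskip

The article is arranged in the following way.

Section 2 sets up homogeneous coordinates and records two elementary lemmas on
the map $F$.

Section 3 recalls the singular ideal $J(\alpha)$ and the Kupka ideal
$K(\alpha)$, and turns the equality $J(\alpha)=K(\alpha)$ into an exact
sequence.

Section 4 contains the proofs of our two theorems, for which we keep the
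lettering of \cite{GMV}. Let $C(F)$ be the set of critical points of
$F:\CC^{n+1}\to\CC^m$. The main result is the following, see Theorem
\ref{main}.

\begin{theoremb}
Let $X$ be a complete simplicial toric variety and $\alpha\in\F^1(X,\D)$ with
$J(\alpha)=K(\alpha)$. Suppose that $F^*:S\to P$ is flat and
$\codim C(F)\geq2$. Then a first order deformation $\omega_\eps$ of
$\omega=F^*\alpha$ is induced by a first order unfolding if and only if
\[
\omega_\eps=(F+\eps G)^*\alpha
\]
for some homogeneous polynomials $G_j$ with $\deg G_j=\deg F_j$.
\end{theoremb}

Each of these hypotheses is assumed in \cite[Theorem 4.14]{GMV}, so that
theorem follows in full, see Remark \ref{compare}.

The other theorem of \cite{GMV}, Theorem A, describes the deformations
$\varphi^*\alpha_\eps$. It is independent of Theorem B. It cannot be proved as
stated, because the projection of a quadric threefold from a line is a
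counterexample, see Example \ref{quadric}. We prove the following substitute,
see Theorem \ref{fibers}. Fibers, images and preimages of a rational map are
taken in its domain of definition, and the empty set has infinite codimension.

\begin{theorema}
Let $Y$ be smooth and projective with discrete Picard group, $X$ normal and
projective, and $\varphi:Y\dashrightarrow X$ dominant with connected general
fiber. Let $\alpha\in\F^1(X,\D)$ and $\omega=\varphi^*\alpha$, and let $c$ be
the codimension in $X$ of the complement of the image of $\varphi$. Suppose
that either
\begin{enumerate}
\item[(a)] $c\geq2$ and the general fiber of $\varphi$ is complete, or
\item[(b)] $c\geq3$ and
$\codim\big(\varphi^{-1}(\Sing X)\cup\Sing(\omega)\big)\geq2$.
\end{enumerate}
Then a first order deformation $\omega_\eps$ of $\omega$ annihilates the
vectors tangent to the general fiber of $\varphi$ if and only if
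$\omega_\eps=\varphi^*\alpha_\eps$ for a first order deformation $\alpha_\eps$
of $\alpha$ of degree $\D$.
\end{theorema}

\section{Foliations and rational maps in homogeneous coordinates}

\subsection{Foliations on toric varieties}

A complete simplicial toric variety is a quotient $X=(\CC^m\setminus Z)/H$,
where $H$ is a subgroup of $(\CC^*)^m$ and $\codim Z\geq2$, see
\cite[Chapter 5]{CLS}. A foliation on $X$ lifts to an integrable polynomial
form
\[
\alpha=\sum_{i=1}^m A_i\,dz_i
\]
whose coefficients have no common factor. This form is homogeneous for the
action of $H$ and annihilates the vectors tangent to the orbits.

We write $\Omega^k_S$ and $\Omega^k_P$ for the modules of polynomial
$k$-forms, $T_S$ for the module of polynomial vector fields on $\CC^m$, and
$\partial_j=\partial/\partial z_j$.

\begin{remark}\label{gauss}
Let $\tau$ be a polynomial form whose coefficients have no common factor. If
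$f$ is a rational function and $f\tau$ is polynomial, then $f$ is a
polynomial, since its reduced denominator divides every coefficient of $\tau$.
\end{remark}

\subsection{Rational maps and their perturbations}\label{maps}

As in \cite{GMV}, a rational map $\PP^n\dashrightarrow X$ is given by
homogeneous polynomials $F_i\in P$ of degrees $e_i$ such that
$(t^{e_1},\dots,t^{e_m})\in H$ for all $t\in\CC^*$. If $G_i\in P$ is
homogeneous of degree $e_i$ for each $i$, then $F+\eps G$ likewise gives a map
$\PP^n[\eps]\dashrightarrow X$.

We assume that $\codim C(F)\geq2$. This says that
$dF_1\wedge\dots\wedge dF_m$ is nonzero and that its coefficients have no
common factor. In particular the $dF_i$ are linearly independent over $P$. So
$\omega=F^*\alpha$ is nonzero, and $g\otimes\tau\mapsto g\,F^*\tau$ gives
inclusions
\begin{equation}\label{eq:incl}
P\otimes_S\Omega^k_S\subseteq\Omega^k_P .
\end{equation}
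Moreover all the $e_i$ are positive. If $z_i$ and $dz_i$ are given weight
$e_i$, then $\alpha$ is homogeneous of some weight $\ell>0$, which is the
degree of $\omega$. The vector field $R=\sum e_iz_i\partial_i$ is tangent to
the orbits of $H$, so Cartan's formula gives
\begin{equation}\label{eq:euler}
\ii_R\alpha=0,\qquad \ii_Rd\alpha=\ell\alpha .
\end{equation}

\begin{lemma}\label{division}
If $\theta=\sum\theta_i\,dF_i$ is a polynomial form and the $\theta_i$ are
rational functions, then the $\theta_i$ are polynomials.
\end{lemma}

\begin{proof}
Multiplying $\theta$ by the $dF_j$ with $j\neq i$ shows that
$\theta_i\,dF_1\wedge\dots\wedge dF_m$ is polynomial. Apply Remark
\ref{gauss}.
\end{proof}

\begin{lemma}\label{cartan}
For $G\in P^m$ put $h_G=\sum_jG_jA_j(F)$ and
$\theta_G=\sum_jG_j\,F^*(\ii_{\partial_j}d\alpha)$. Then, with $\eps$ treated
as a variable,
\[
(F+\eps G)^*\alpha=\omega+\eps(\theta_G+dh_G)+h_G\,d\eps .
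\]
\end{lemma}

\begin{proof}
Expand $\sum_iA_i(F+\eps G)\,d(F_i+\eps G_i)$ using $\eps^2=\eps\,d\eps=0$.
The coefficient of $d\eps$ is $h_G$, and that of $\eps$ is
$\sum_{i,j}G_j(\partial_jA_i)(F)\,dF_i+\sum_jA_j(F)\,dG_j$. The latter equals
$\theta_G+dh_G$ because
$\ii_{\partial_j}d\alpha=\sum_i(\partial_jA_i)\,dz_i-dA_j$.
\end{proof}

\section{The singular and the Kupka ideals}

\begin{definition}[\cite{MMQ,GMV}]
The \emph{singular ideal} and the \emph{Kupka ideal} of $\alpha$ are
\[
J(\alpha)=\langle A_1,\dots,A_m\rangle,\qquad
K(\alpha)=\{h\in S:\ h\,d\alpha\in J(\alpha)\,\Omega^2_S\}.
\]
\end{definition}

\begin{proposition}\label{exact}
If $J(\alpha)=K(\alpha)$, then the sequence of free $S$-modules
\[
T_S\xrightarrow{\ a\ }S\oplus\Omega^1_S\xrightarrow{\ b\ }\Omega^2_S,
\qquad a(v)=(\ii_v\alpha,\ \ii_vd\alpha),\qquad
b(h,\theta)=h\,d\alpha-\alpha\wedge\theta,
\]
is exact.
\end{proposition}

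\begin{proof}
We have $b(a(v))=\ii_v(\alpha\wedge d\alpha)=0$. Conversely, let
$b(h,\theta)=0$. Then $h\in K(\alpha)=J(\alpha)$, so $h=\ii_v\alpha$ for some
$v\in T_S$. After subtracting $a(v)$ we may assume that $h=0$. Now
$\alpha\wedge\theta=0$, so $\theta=f\alpha$, and $f\in S$ by Remark
\ref{gauss}. Finally $(0,f\alpha)=a(fR/\ell)$ by \eqref{eq:euler}.
\end{proof}

\section{Unfoldings and deformations of a pullback}

\subsection{Deformations induced by unfoldings}

We keep the notation of Section \ref{maps}.

\begin{theorem}\label{main}
Suppose that $J(\alpha)=K(\alpha)$, that $F^*:S\to P$ is flat and that
$\codim C(F)\geq2$. Then the first order unfoldings of $\omega=F^*\alpha$ are
exactly the forms $(F+\eps G)^*\alpha$ with $G_j$ homogeneous of degree $e_j$.
\end{theorem}

Theorem B follows by setting $d\eps=0$.

\begin{proof}
Each $(F+\eps G)^*\alpha$ is an unfolding of $\omega$, since the pullback of
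an integrable form is integrable.

Conversely, let $\omega+\eps\eta+h\,d\eps$ be an unfolding and put
$\theta=\eta-dh$, so that $h\,d\omega=\omega\wedge\theta$. Contract this
equation with a coordinate vector field $w$ such that $\ii_w\omega\neq0$:
\[
(\ii_w\omega)\,\theta=h\,\ii_wF^*(d\alpha)+(\ii_w\theta)\,F^*\alpha .
\]
The right side is a combination of the $dF_i$, so
$\theta\in P\otimes_S\Omega^1_S$ by Lemma \ref{division}. In view of
\eqref{eq:incl}, the equation $h\,d\omega=\omega\wedge\theta$ now says that
$(h,\theta)$ lies in the kernel of $P\otimes b$.

By Proposition \ref{exact} and flatness, this kernel is the image of
$P\otimes a$. That is, $(h,\theta)=(h_G,\theta_G)$ for some $G\in P^m$. Here
$h$ and $\theta$ are homogeneous of degree $\ell$, while $A_j(F)$ and
$F^*(\ii_{\partial_j}d\alpha)$ are homogeneous of degree $\ell-e_j$. So we may
replace each $G_j$ by its component of degree $e_j$. Lemma \ref{cartan} gives
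$(F+\eps G)^*\alpha=\omega+\eps\eta+h\,d\eps$.
\end{proof}

This completes the proof of the main theorem. The rest of this subsection
comments on its hypotheses.

\begin{remark}\label{compare}
In \cite[Theorem 4.14]{GMV}, $X$ is a surface, $n>m$, $F^*$ is flat, and
$(F,\alpha)$ is affinely generic. By \cite[Definitions 3.14--3.16]{GMV}, the
last condition includes the following:
\begin{enumerate}
\item[1)] $J(\alpha)=K(\alpha)$;
\item[2)] this ideal is radical;
\item[3)] $\codim C(F)\geq3$;
\item[4)] $\Sing(\omega)$ is reduced along a certain part of $C(F)$ and has no
embedded components in $C(F)$;
\item[5)] $J(\alpha)P$ has no embedded component at the origin.
\end{enumerate}
We have used only flatness, 1), and 3) with $2$ in place of $3$.
\end{remark}

\begin{remark}
Without the hypothesis $J(\alpha)=K(\alpha)$, the same proof shows that the
polynomial solutions of $h\,d\omega=\omega\wedge\theta$ form the module
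$P\otimes_S\ker b$. Their first coordinates form the unfoldings ideal
$I(\omega)$, and those of $\ker b$ form $I(\alpha)$. Hence
$I(\omega)=I(\alpha)P$ for every $\alpha$. In \cite[Proposition 4.18]{GMV}
this is obtained up to radicals, under further hypotheses.
\end{remark}

The introduction of \cite{GMV} abbreviates the hypotheses of Theorem B to the
word ``generic''. The next example shows that this word must be read as in
Remark \ref{compare}. It is not enough that $(F,\alpha)$ be generic in the
sense of \cite[Definition 3.15]{GMV}, even if $\alpha$ is a general point of
$\F^1(X,\D)$.

\begin{example}
Let $X=\PP^1\times\PP^1$, with affine coordinates $(s,y)$, and $\D=(4,2)$. A
general foliation of this degree is a Riccati foliation
\[
\alpha=\prod_{i=1}^4(s-t_i)\cdot\Big(dy+\sum_{i=1}^4q_i(y)\,d\log(s-t_i)\Big),
\qquad \deg q_i\leq2,\quad\sum q_i=0 .
\]
Its singularities are eight reduced points at which $d\alpha\neq0$. For
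$n\geq5$ take $F=(x_0,x_1,x_2,x_3)$, which is flat and has no critical points.
The pair $(F,\alpha)$ is then generic in the sense just mentioned.

Following Schlesinger \cite{Sch}, replace $t_1$ by $t_1+\eps$ and each $q_i$
by $q_i+\eps r_i$, where
\[
r_j=\frac{q_1q_j'-q_jq_1'}{t_1-t_j}\quad(j=2,3,4),\qquad r_1=-r_2-r_3-r_4 .
\]
The result is an unfolding of degree $\D$, since its integrability amounts to
the identity
\[
\sum_{i=1}^4\frac{r_i}{s-t_i}
+\sum_{j=2}^4\frac{q_1q_j'-q_jq_1'}{(s-t_1)(s-t_j)}=0 .
\]
Let $\alpha_\eps$ be the induced deformation. Then $F^*\alpha_\eps$ is induced
by an unfolding. Suppose that it equals $(F+\eps G)^*\alpha$ with $G$ linear.
Set $x_4=\dots=x_n=0$ and keep the terms of bidegree $(4,2)$ in $(x_0,x_1)$
and $(x_2,x_3)$. We find that $\alpha_\eps$ is the pullback of $\alpha$ by an
infinitesimal automorphism of $\PP^1\times\PP^1$. Its first component is a
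vector field on $\PP^1$ that vanishes at $t_2,t_3,t_4$ but not at $t_1$, which
is impossible.
\end{example}

\subsection{Deformations tangent to the fibers}

From now on $Y$ is a smooth projective variety of dimension $n$ with discrete
Picard group, $X$ is a normal projective variety of dimension $q\geq2$, and
$\varphi:Y\dashrightarrow X$ is dominant with connected general fiber. We fix
$\alpha\in\F^1(X,\D)$ and put $\omega=\varphi^*\alpha$ and
$\E=j_*(\Omega^1_{X_r}\otimes\OO_{X_r}(\D))$. The form $\omega$ takes values
in a line bundle on $Y$ that agrees with $\varphi^*\OO_X(\D)$ on
$\varphi^{-1}(X_r)$.

In \cite[Theorem 4.6]{GMV} the conclusion of Theorem A$'$ is asserted whenever
the fibers of $\varphi$ are connected and its non-critical values fill $X_r$
up to codimension two. This is not sufficient.

\begin{example}\label{quadric}
Let $Y\subset\PP^4$ be the smooth quadric $x_0x_4-x_1x_3=x_2^2$, whose Picard
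group is $\mathbb Z$. Let $\varphi=[x_0:x_1:x_2]:Y\dashrightarrow\PP^2$ be the
projection from the line $\{x_0=x_1=x_2=0\}\subset Y$. Away from this line,
$\varphi$ is a submersion onto $\PP^2\setminus\{[0:0:1]\}$ whose fibers are
affine lines. So the hypotheses of \cite[Theorem 4.6]{GMV} hold. They also
hold if fibers and critical values are taken on the closure of the graph,
which is a $\PP^1$-bundle over $\PP^2$.

Take $\alpha=z_0\,dz_1-z_1\,dz_0$, of degree $2$. Then $\omega$ vanishes only
on the line. Consider the deformation
\[
\omega+\eps\eta=u\,dv-v\,du,\qquad u=x_0+\eps x_3,\quad v=x_1+\eps x_4 .
\]
The chart $x_0=1$ of $Y$ has coordinates $x_1,x_2,x_3$, and $\varphi$ forgets
$x_3$. In this chart $v/u=x_1+\eps x_2^2$, so
\[
\omega+\eps\eta=(1+2\eps x_3)\,d(x_1+\eps x_2^2).
\]
This form annihilates $\partial/\partial x_3$, so it is tangent to the fibers.
It satisfies $\omega\wedge\eta=2x_2\,dx_1\wedge dx_2$. On the other hand, for
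$\beta\in H^0(\PP^2,\Omega^1(2))$ the form $\varphi^*\beta$ is a linear
combination of $dx_1$, $dx_2$ and $x_1dx_2-x_2dx_1$. Hence
$\omega\wedge\varphi^*\beta=(\lambda+\mu x_1)\,dx_1\wedge dx_2$ with
$\lambda,\mu\in\CC$. So $\omega+\eps\eta$ is not the pullback of a deformation
of $\alpha$ of degree $2$, even up to a unit.
\end{example}

The step of the proof in \cite{GMV} that fails here is the extension of an
isomorphism of line bundles across the exceptional divisor over the base
locus. In the example $c=2$ and the fibers are not complete, so both (a) and
(b) exclude it. The corrected theorem uses two standard lemmas.

\begin{lemma}\label{trace}
Let $\omega+\eps\eta$ be a first order deformation. Let $\Sigma\subset X$ be
an irreducible subvariety whose general point $x$ lies in the image of
$\varphi$, and suppose that $\codim\varphi^{-1}(\Sigma)\geq\codim\Sigma$.
\begin{enumerate}
\item[1)] If $\eta=\varphi^*\beta$ for a rational form $\beta$, then
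$\beta\in\E_x$.
\item[2)] If $\omega\wedge\eta=\varphi^*\sigma$ for a rational form $\sigma$,
then $\sigma\in\alpha\wedge\E_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber over $x$ is nonempty and has dimension at most $n-q$. Choose a germ
of $q$-dimensional submanifold $M\subset Y$ that meets it in a single point.
Since $X$ is normal, hence locally irreducible, $\varphi|_M$ is a finite
branched cover of a neighborhood of $x$, of some degree $\delta$.

The trace of a holomorphic form under a finite branched cover of manifolds,
that is, its sum over the sheets, is holomorphic \cite{Gri}. Applying this
over $X_r$, we get an analytic germ $\gamma=\delta^{-1}\mathrm{tr}(\eta|_M)$
of section of $\E$ at $x$. In case 1) we have $\gamma=\beta$, and in case 2)
we have $\alpha\wedge\gamma=\sigma$. The assertions on algebraic stalks follow
because $\OO_{X,x}\to\OO^{an}_{X,x}$ is faithfully flat.
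\end{proof}

\begin{lemma}\label{vanishing}
If $V\subseteq X$ is open and $\codim(X\setminus V)\geq3$, then
$H^1(V,\OO_V)=0$.
\end{lemma}

\begin{proof}
Let $\pi:\widetilde X\to X$ be a projective resolution. Holomorphic $1$-forms
on $\widetilde X$ pull back injectively to $Y$, and $H^1(Y,\OO_Y)=0$. So
$H^1(\widetilde X,\OO)=0$ by Hodge symmetry.

We now use the dual form of the Grauert--Riemenschneider theorem, as in
\cite{HO}. We have $R^i\pi_*\Omega^q_{\widetilde X}=0$ for $i>0$ by \cite{GR},
so duality for $\pi$ \cite{RD} gives
\[
R\pi_*\OO_{\widetilde X}\simeq
\mathcal{H}om(\pi_*\Omega^q_{\widetilde X},\mathcal K^\bullet),
\]
where $\mathcal K^\bullet$ is the residual complex of $X$, placed in degrees
$0,\dots,q$. The $i$-th term on the right is a direct sum of sheaves pushed
forward from the points of codimension $i$. It is therefore flasque, and for
$i\leq2$ it has the same sections on $V$ as on $X$. Hence
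$H^1(\pi^{-1}(V),\OO)=H^1(\widetilde X,\OO)=0$. As
$\pi_*\OO_{\widetilde X}=\OO_X$, the Leray sequence embeds $H^1(V,\OO_V)$ in
this group.
\end{proof}

\begin{theorem}\label{fibers}
Assume condition \textup{(a)} or \textup{(b)} of Theorem A$'$, and let
$\omega_\eps=\omega+\eps\eta$ be a first order deformation. Then $\omega_\eps$
annihilates the vectors tangent to the general fiber of $\varphi$ if and only
if $\eta=\varphi^*\beta$ for some $\beta\in H^0(X,\E)$. In that case
$\alpha+\eps\beta$ is a first order deformation of $\alpha$.
\end{theorem}

\begin{proof}
The ``if'' part is clear. The last assertion holds because $\varphi^*$ is
injective on forms. Suppose then that $\omega_\eps$ is tangent to the fibers.

We first descend $\omega\wedge\eta$, by the first order version of the
computation in \cite[Lemma 2.2]{CLLPT}, which is also the starting point of
\cite{GMV}. Trivialize $\OO_X(\D)$ on a dense open set. If $w$ is a rational
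vector field tangent to the fibers, then $\ii_w$ kills $\omega$, $d\omega$ and
$\eta$. Contracting \eqref{eq:def} with $w$ gives
\[
L_w(\omega\wedge\eta)=\omega\wedge\ii_wd\eta=0 .
\]
Write $\omega\wedge\eta=\sum_{i<j}g_{ij}\,du_i\wedge du_j$, where
$u_1,\dots,u_q$ is a transcendence basis of $\CC(X)$. Every such $w$ kills the
$g_{ij}$, and the general fiber is connected, so $g_{ij}\in\CC(X)$. Thus
$\omega\wedge\eta=\varphi^*\sigma$ for a rational $2$-form $\sigma$ with
values in $\OO_X(2\D)$, and $\alpha\wedge\sigma=0$. Note also that Lemma
\ref{trace} applies to every prime divisor of $X$, because $c\geq2$.

Assume (a). Write $\sigma=\alpha\wedge\beta$ with $\beta$ rational. Then
$\eta=\varphi^*\beta+f\omega$ with $f\in\CC(Y)$. By generic smoothness
$\omega$ has no zeros on a general fiber. So $f$ is regular on that fiber,
hence constant on it. Therefore $f\in\CC(X)$, and after replacing $\beta$ by
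$\beta+f\alpha$ we have $\eta=\varphi^*\beta$. By Lemma \ref{trace}, $\beta$
has no poles along divisors, so $\beta\in H^0(X,\E)$.

Assume (b). Let $V$ be the largest open set on which $\sigma$ is a section of
the sheaf $\alpha\wedge\E$, and let $B=\Sing X\cup\Sing(\alpha)$. By Lemma
\ref{trace}, $\sigma$ has no poles along divisors, so it is regular on $X_r$.
Since $\alpha\wedge\sigma=0$, it follows that $V\supseteq X\setminus B$. By
(b) we have $\codim\varphi^{-1}(B)\geq2$ and $c\geq3$, so Lemma \ref{trace}
also applies to the components of $B$ of codimension two. Hence
$\codim(X\setminus V)\geq3$. Lemma \ref{vanishing} and the exact sequence
\[
0\longrightarrow\OO_X\xrightarrow{\ \alpha\ }\E\longrightarrow
\alpha\wedge\E\longrightarrow0
\]
give $\beta\in H^0(V,\E)=H^0(X,\E)$ with $\sigma=\alpha\wedge\beta$. Again
$\eta=\varphi^*\beta+f\omega$. Now $f$ is regular on
$\varphi^{-1}(X_r)\setminus\Sing(\omega)$, whose complement in $Y$ has
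codimension at least two. So $f$ is constant and
$\eta=\varphi^*(\beta+f\alpha)$.
\end{proof}

\begin{remark}
No hypothesis on critical values has been used. Condition (a) holds for every
dominant morphism. Condition (b) holds for the maps $F$ of Theorem \ref{main}.
Indeed, the image of such an $F$ is open, contains $0$ and is stable under
weighted scaling, so $F$ is surjective. It preserves codimension by flatness,
and $\Sing(\omega)\subseteq C(F)\cup F^{-1}(\{\alpha=0\})$. So for these maps,
which are the main concern of \cite{GMV}, the conclusion of Theorem A stands
whenever the general fiber is connected. We make no claim about maps that
satisfy neither (a) nor (b).
\end{remark}

\end{document}
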